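\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\marked}{\mathbb{M}}
\newcommand{\punct}{\mathbb{P}}
\newcommand{\surf}{(\Sigma,\marked,\punct)}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\proj}{\mathfrak{p}}
\newcommand{\pitop}{\pi_1(\Sigma\setminus\punct,E)}
\newcommand{\pifree}{\pi_1^{\operatorname{free}}(\Sigma\setminus\punct,E)}
\newcommand{\piorb}{\pi_{1,\punct}^{\operatorname{orb}}(\Sigma,E)}
\newcommand{\piorbfree}{\pi_{1,\punct}^{\operatorname{orb},\operatorname{free}}(\Sigma,E)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[On kink-free representatives of curves]{On kink-free representatives of curves\\ on punctured surfaces}
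\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K20, 13F60, 18B40}

\begin{abstract}
Consider a punctured surface with non-empty boundary, and regard its punctures as orbifold points of order $2$. Geiss and Labardini-Fragoso proved that an orbifold homotopy class of curves has an essentially unique representative without kinks. We give a short proof, in which one linear identity and a minimum principle replace the Diamond Lemma and its case analysis. The proof treats open and closed curves together and gives a formula for the representative.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Curves on a surface with marked points $\surf$ parameterize objects in the associated cluster algebras and module categories \cite{FST,QZ}. When there are punctures, it is useful to treat them as orbifold points of order $2$, so that a double loop around a puncture becomes trivial \cite{AP,GLW}. Many homotopy classes of curves on $\Sigma\setminus\punct$ then fall into a single \emph{orbifold class}, and one wants to single out one of them.

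Informally, a \emph{kink} of a curve is a curl around one puncture that no homotopy in $\Sigma\setminus\punct$ removes. It is \emph{resolved} by running through the curl backwards, which preserves the orbifold class. Geiss and Labardini-Fragoso \cite{GL} defined kinks on the dual graph of a triangulation of signature zero, and proved that the absence of kinks does single out a representative. They verify local confluence of resolutions by going through the multiplicities and overlaps of two kinks, with further configurations for closed curves, and then apply the Diamond Lemma. They check independence of the triangulation one flip at a time.

The theorem has a counterpart for strings and primitive bands over skewed-gentle algebras. There, Crawley-Boevey \cite{CB} orients each special letter of a word by comparing the words on its two sides; see also \cite{BC}. Hansper \cite[\S3.3]{Ha} showed that this rule gives the admissible orientations. Geiss \cite[\S3 and Appendix B]{Ge} gave a shorter proof of this fact, which needs separate arguments in several cases.

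Our proof goes as follows. An orbifold class determines a walk on the dual graph, except for the direction $t_i=\pm1$ in which each puncture along the way is encircled. Record the other turns of the walk as signs $s_j=\pm1$, put $s_j=0$ at the punctures, and set
$$
h_i=\sum_{j}4^{-|i-j|}s_j .
$$
If the walk is symmetric about the position $i$ up to distance $k$, then
$$
h_{i-k}+h_{i+k}=(4^k+4^{-k})\,h_i .
$$
Since $4^k+4^{-k}>2$, the product $t_ih_i$ cannot have a negative minimum on a walk without kinks. Hence $t_i$ is the sign of $h_i$. This determines the walk except at its centers of symmetry, which account for the set $L(u_0)$ and the relation $\sim$ in the theorem.

\begin{theorem}[{\cite[Theorem 7.1]{GL}}]\label{thm:intro}
Let $\surf$ be a surface with non-empty boundary, and let $E$ consist of one interior point of each boundary segment.
\begin{enumerate}
\item Let $u_0,v_0\in E$, and let $L(u_0)$ be the set of orbifold classes of loops at $u_0$ that go once around a single puncture. Every element of $\piorb(u_0,v_0)\setminus L(u_0)$ has exactly one kink-free preimage in $\pitop(u_0,v_0)$.
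\item Every element of $\piorbfree/{\sim}$ has exactly one kink-free preimage in $\pifree/{\sim}$, where $\sim$ forgets the orientation of a closed curve.
\end{enumerate}
\end{theorem}

The rule $t_i=\operatorname{sgn}h_i$ is a numerical form of Crawley-Boevey's rule, and encoding a lexicographic comparison in a series is a device familiar from kneading theory \cite{MT}. What we add is the identity and the minimum principle. We use the definitions of \cite{GL}, but none of the results of \cite{GL,Ge,Ha}.

Section \ref{sec:background} recalls the dual graph and gives a normal form for orbifold classes. Section \ref{sec:kinks} expresses kinks in terms of signs. Section \ref{sec:minimum} contains the minimum principle and proves the theorem for a fixed triangulation. Section \ref{sec:curves} shows that resolving a kink shortens a geodesic, so that the triangulation does not matter. Choosing shortest representatives of orbifold classes is an idea that also appears in work of Erlandsson and Souto \cite[\S3]{ES}. Section \ref{sec:main} concludes.

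\section{Background}\label{sec:background}

\subsection{The dual graph and its turns}

Throughout, $\surf$ is an oriented surface with marked points in the sense of \cite{FST}, with $\marked\subseteq\partial\Sigma\neq\varnothing$. A \emph{class} is either a morphism of the fundamental groupoid $\pitop$, or an element of the set $\pifree$ of free homotopy classes of closed curves on $\Sigma\setminus\punct$. We write $g^{-1}$ for the class $g$ with reversed orientation, and $*$ for concatenation from left to right.

Fix an ideal triangulation $\tau$ of \emph{signature zero}, meaning that each puncture is enclosed by a self-folded triangle. Its \emph{dual graph} $G$ has a vertex in each triangle and at each point of $E$, and an edge dual to each arc and each boundary segment. At a self-folded triangle $v$ there is a loop $\eta_v$ around the puncture and one other edge, the \emph{stem}. There are no other loops. The graph $G$ is a deformation retract of $\Sigma\setminus\punct$, so each class is represented by a unique walk without backtracking, its \emph{standard form}. For a free class this is a \emph{cyclic} walk, read cyclically and taken up to rotation.

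At each triangle it passes, a standard form turns left ($+1$) or right ($-1$). We also subdivide each $\eta_v$ by a vertex $w_v$ and record a turn there, equal to $+1$ if the puncture is on the left and $-1$ otherwise. (In \cite{GL} this turn is produced by a leaf attached at $w_v$, which standard forms never enter.) We will use two properties of turns.
\begin{itemize}
\item[(T1)] Reversing a walk changes the sign of every turn.
\item[(T2)] A walk that comes along the stem, makes one circuit of $\eta_v$ and leaves has turns $\varepsilon,-\varepsilon,\varepsilon$ at $v,w_v,v$. The two values of $\varepsilon$ correspond to the two directions of the circuit.
\end{itemize}

\subsection{Orbifold classes and itineraries}

The \emph{$2$-orbifold fundamental groupoid} $\piorb$ is the quotient of $\pitop$ in which all loops $c*\eta_v^2*c^{-1}$ become trivial, and $\piorbfree$ is its set of conjugacy classes. Their elements are the \emph{orbifold classes}. We write $\proj$ for both projections and call $g$ a \emph{lift} of $\proj(g)$. For $u\in E$, the set $L(u)$ consists of the morphisms $\proj(c*\eta_v*c^{-1})$, where $c$ is a walk from $u$ to a self-folded triangle $v$. None of these objects depends on $\tau$.

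\begin{defi}
An \emph{itinerary} is a non-trivial walk on $G$, cyclic or with both ends in $E$, that uses no loop $\eta_v$ and backtracks only at self-folded triangles. A \emph{completion} of it is obtained by inserting one circuit of $\eta_v$, in either direction, at each visit to a self-folded triangle $v$.
\end{defi}

All completions of an itinerary have the same orbifold class, which we say the itinerary represents.

\begin{lemma}\label{lem:normal}
Each orbifold class is represented by exactly one of the following: the trivial walk, a cyclic walk $\eta_v$ (in either direction), or an itinerary.
\end{lemma}

\begin{proof}
A shortest walk in the orbifold class neither backtracks nor uses a loop twice in a row. So it is trivial, a single loop, or a completion of an itinerary.

For uniqueness, take the free product of one group $\ZZ/2$ for each loop of $G$ and one group $\ZZ$ for each other edge. Reading edges defines a functor from $\piorb$ to this group. The walks just listed give reduced words, which are cyclically reduced for cyclic walks. In a free product of cyclic groups, distinct reduced words give distinct elements, and cyclically reduced words give conjugate elements only if they are rotations of each other \cite[Chapter IV, Theorems 1.2 and 1.4]{LS}. The word determines the walk up to the directions of its circuits, so the lemma follows.
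\end{proof}

\section{Kinks of walks via sequences of signs}\label{sec:kinks}

In the next definition, $\eta$ is a circuit of some loop $\eta_v$ in either direction, and $\lambda$ is the stem, directed towards $v$.

\begin{defi}[{\cite[\S4]{GL}}]\label{def:kink}
A \emph{kink} of a class is a segment of its standard form on the subdivided graph, or of a rotation of it if it is cyclic, of one of two types.
\begin{enumerate}
\item Multiplicity $m=1$: a segment $e*c*\eta*c^{-1}*e'$, where $e,e'$ are edges and $c$ is a walk ending with $\lambda$, such that the turn after $e$, the turn in the middle of $\eta$ and the turn before $e'$ have the same sign.
\item Multiplicity $m\geq2$: a segment $\lambda*\eta^m*\lambda^{-1}$.
\end{enumerate}
The cyclic walk $\eta^m$ with $m\geq2$ also counts as a kink. In all cases $\eta^m$ is the \emph{core}, and the kink is \emph{resolved} by replacing the core with $\eta^{m-2}$. A curve is \emph{kink-free} if its class has no kinks.
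\end{defi}

\begin{remark}
The clause on the cyclic walk $\eta^m$ is not spelled out in \cite{GL}. It is needed for Theorem \ref{thm:intro}(2), since otherwise $\eta$ and $\eta^3$ would both be kink-free lifts of one orbifold class. It affects only the trivial free orbifold class and those of the loops $\eta_v$.
\end{remark}

Resolving a kink preserves the orbifold class, and $g$ is kink-free if and only if $g^{-1}$ is. A standard form without kinks of multiplicity at least $2$ is trivial, a single circuit, or a completion of an itinerary. So we must decide which completions are kink-free.

Fix an itinerary, with successive vertices $x_0,\ldots,x_n$. If it has ends, put $I=\{1,\ldots,n-1\}$. If it is cyclic, extend it periodically and put $I=\ZZ$. Call $i\in I$ \emph{special} if $x_i$ is self-folded. For non-special $i\in I$ let $s_i=\pm1$ be the turn at $x_i$, and put $s_i=0$ for all other $i\in\ZZ$.

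We identify a completion with the sequence $t=(t_i)_{i\in\ZZ}$ in which $t_i$ is the sign $\varepsilon$ of (T2) if $i$ is special, and $t_i=s_i$ otherwise. The signs at special indices can be chosen freely, subject to $n$-periodicity in the cyclic case.

\begin{lemma}\label{lem:criterion}
Let $i$ be special.
\begin{enumerate}
\item If $s_{i-j}+s_{i+j}=0$ for all $j$, then the itinerary reads the same in both directions from $i$.
\item Let $t$ be a completion, and let $k$ be the least positive integer with $t_{i-k}+t_{i+k}\neq0$, or $k=\infty$ if there is none. Then $s_{i-j}+s_{i+j}=0$ for $0\leq j<k$. If $k<\infty$, then $t_{i-k}=t_{i+k}$.
\item The circuit at $i$ is the core of a kink if and only if $k<\infty$ and $t_{i-k}=t_{i+k}=-t_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Read the itinerary from $i$ in both directions. The two halves start along the stem. Suppose they agree up to $x_{i-j}=x_{i+j}$. There they both end, or both turn back, or make the turns $-s_{i-j}$ and $s_{i+j}$, by (T1). So they agree for as long as $s_{i-j}+s_{i+j}=0$, which gives (1).

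Now do the same with the completion. If its two halves agree up to $x_{i-j}=x_{i+j}$ and do not end there, their next turns are $-t_{i-j}$ and $t_{i+j}$, by (T1) and (T2). If $t_{i-j}+t_{i+j}=0$, they agree up to the next vertex of the itinerary. Otherwise they part, and $t_{i-j}=t_{i+j}$. Thus they agree before distance $k$ and part at distance $k$, which gives (2).

In Definition \ref{def:kink}(1), the turns after $e$ and before $e'$ have the same sign exactly when the two halves part there. So the only candidate for a kink is the segment $e*c*\eta*c^{-1}*e'$ in which $c$ starts at $x_{i-k}$. Its three relevant turns are $t_{i-k}$, $-t_i$ and $t_{i+k}$.

To obtain (3), it remains to see that in the cyclic case this segment fits in one rotation. If it did not, the whole cyclic walk would consist of $c'*\eta*(c')^{-1}$ and at most one more edge, for some final segment $c'$ of $c$. That would force a backtrack or a loop, and the subdivided graph has no loops.
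\end{proof}

\section{Kink-free walks via a minimum principle}\label{sec:minimum}

We keep the itinerary fixed and define
\begin{equation}\label{eq:h}
h_i:=\sum_{j\in\ZZ}4^{-|j|}s_{i+j}=s_i+\sum_{j\geq1}4^{-j}(s_{i-j}+s_{i+j}).
\end{equation}
Since $2\sum_{j\geq1}4^{-j}<1$, the first non-zero term on the right outweighs all later ones. Hence $s_ih_i>0$ for every non-special $i\in I$.

Call $i\in I$ a \emph{mirror} if $h_i=0$. Equivalently, $i$ is special and $s_{i-j}+s_{i+j}=0$ for all $j$. At a mirror $i$ we have $h_{i-j}=-h_{i+j}$ for all $j$, and the itinerary is symmetric about $i$ by Lemma \ref{lem:criterion}(1). In particular, an itinerary with ends can have a mirror only at its midpoint.

\begin{lemma}\label{lem:identity}
If $s_{i-j}+s_{i+j}=0$ for $0\leq j<k$, then
\begin{equation}\label{eq:identity}
h_{i-k}+h_{i+k}=(4^k+4^{-k})\,h_i.
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $s_{i+j}$ is $4^{-|j+k|}+4^{-|j-k|}$ on the left and $(4^k+4^{-k})4^{-|j|}$ on the right. These are equal for $|j|\geq k$. Both are even in $j$, so the terms with $|j|<k$ add up to zero on each side.
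\end{proof}

\begin{proposition}\label{prop:signs}
A completion $t$ is kink-free if and only if
\begin{itemize}
\item[(a)] $t_ih_i\geq0$ for all $i\in I$, and
\item[(b)] $t$ takes the same value at all mirrors.
\end{itemize}
\end{proposition}

\begin{proof}
For a special index $i$, let $k$ be as in Lemma \ref{lem:criterion}(2). If $k=\infty$ then $i$ is a mirror, and if $k<\infty$ then \eqref{eq:identity} holds.

Assume (a) and (b), and suppose there is a kink at $i$. Then $t_{i\pm k}=-t_i$, so \eqref{eq:identity} gives
$$
t_{i-k}h_{i-k}+t_{i+k}h_{i+k}+(4^k+4^{-k})\,t_ih_i=0.
$$
By (a), all three terms vanish. So $i$ and $i+k$ are mirrors with opposite signs, contrary to (b).

Conversely, let $t$ be kink-free. The products $t_ih_i$ take finitely many values on $I$. Choose $i$ where the least value $\mu$ is attained, and suppose $\mu<0$. Then $i$ is special and not a mirror, so $k<\infty$. As there is no kink at $i$, we have $t_{i\pm k}=t_i$, and \eqref{eq:identity} gives
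$$
2\mu\leq t_{i-k}h_{i-k}+t_{i+k}h_{i+k}=(4^k+4^{-k})\,\mu<2\mu.
$$
This contradiction proves (a).

For (b) we may assume that the itinerary is cyclic and has mirrors. Let $(b_q)_{q\in\ZZ}$ be the periodic sequence of values of $t$ at the successive mirrors. The reflection in a mirror $i$ permutes the mirrors, and by (a) we have $t_{i-j}+t_{i+j}=0$ unless $i\pm j$ are mirrors. So the test in Lemma \ref{lem:criterion}(3), applied at a mirror, can be carried out on $b$ alone.

If $b$ is not constant, let $b_q,\ldots,b_{q+r-1}$ be a shortest maximal run of equal signs. It is preceded by at least $r$ opposite signs and followed by at least one. Thus $b_{q-j}+b_{q+j}=0$ for $0<j<r$, and $b_{q-r}=b_{q+r}=-b_q$. This is a kink, so $b$ is constant.
\end{proof}

\begin{theorem}\label{thm:fixed}
With respect to $\tau$, every orbifold class $f$ has a kink-free lift $g$, and every other kink-free lift equals $g^{-1}$. If $f$ is a morphism from $u_0$ to $v_0$ and $f\notin L(u_0)$, then $g$ is the only one.
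\end{theorem}

\begin{proof}
We use Lemma \ref{lem:normal}. If $f$ is trivial, its only kink-free lift is trivial. If $f$ is the free class of $\eta_v$, its kink-free lifts are $\eta_v^{\pm1}$. Otherwise the kink-free lifts of $f$ are the kink-free completions of its itinerary. By Proposition \ref{prop:signs}, these are obtained by setting $t_j=\operatorname{sgn}h_j$ at all $j\in I$ other than mirrors, and choosing one common sign for the mirrors.

Without mirrors, this gives exactly one completion. If there is a mirror $i$, it gives two. The reverse of the completion $t$ is then the completion $j\mapsto-t_{2i-j}$ of the same itinerary, so reversal exchanges the two. If moreover $f$ is a morphism, the symmetry about $i$ shows that $f=\proj(c*\eta_v*c^{-1})$ for some $c$ and $v$, so $f\in L(u_0)$.
\end{proof}

\begin{ex}
The walks $f_2$ and $f_4$ of \cite[Example 4.1]{GL} are the two completions of an itinerary with $(s_1,\ldots,s_8)=(1,-1,1,0,1,-1,-1,1)$. Here $h_4=\frac12-\frac18+\frac1{256}>0$. So $f_2$, which has $t_4=1$, is kink-free, and $f_4$ is not.
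\end{ex}

\section{Kinks of curves via lengths of geodesics}\label{sec:curves}

We now let the triangulation vary. We use the following standard facts, see for instance \cite[Chapter 7]{FT}. The surface $\Sigma\setminus(\marked\cup\punct)$ carries a complete hyperbolic metric of finite area with geodesic boundary, and its universal cover is a convex subset of the upper half-plane. Once such a metric is fixed, every ideal triangulation is isotopic to one with geodesic arcs, which lifts to a tiling by ideal triangles.

Let $\ell(g)$ be the infimum of the lengths of curves in the class $g$. Call $g$ \emph{degenerate} if it is trivial or is the free class of a power of a loop around one puncture; then $\ell(g)=0$. For any other class, $\ell(g)$ is attained by a geodesic. A lift of this geodesic crosses no side of the tiling twice, so the geodesic follows the standard form of $g$.

\begin{lemma}\label{lem:shorter}
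Let $g$ be non-degenerate. If $g'$ arises from $g$ by resolving a kink with respect to some triangulation of signature zero, then $\ell(g')<\ell(g)$.
\end{lemma}

\begin{proof}
Make the triangulation geodesic. Let $\gamma$ be the geodesic in $g$, let $\tilde\gamma$ be a lift, and let the kink have multiplicity $m$ and core at $v$. Only one arc ends at the puncture of $v$. So we can choose coordinates in which $T(z)=z+1$ is a deck transformation, the triangles $\Delta_j=(j,j+1,\infty)$, $j\in\ZZ$, are lifts of $v$, and the core passes through $\Delta_0,\ldots,\Delta_m$. Reversing $g$ if necessary, we may assume that $\tilde\gamma$ runs from west to east. Then the puncture is on its left.

Let $\kappa$ be the part of $\tilde\gamma$ inside the triangles at which the kink turns. It starts on a side $A$ of the tiling and ends on a side $B$. We claim that the semicircles
$$
A,\quad TA,\quad B,\quad TB
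$$
lie side by side in this order, from west to east. For $m\geq2$ they are the bottom sides of $\Delta_0,\Delta_1,\Delta_m,\Delta_{m+1}$. For $m=1$, the two halves of the kink descend from $\Delta_0$ and $\Delta_1$ along the same walk $c^{-1}$ and then part. Hence $TA$ and $B$ are the two lower sides of one triangle below $\Delta_1$. The last turn is to the left, like the turn at $w_v$, and on the way down left is east. So $B$ is east of $TA$. Since $A$ is below $\Delta_0$ and $TB$ is below $\Delta_2$, the claim follows.

The arcs $\kappa$ and $T\kappa$ lie in the convex region above these four semicircles, and their endpoints alternate along its boundary. So they cross: $\tilde\gamma(b)=T\tilde\gamma(a)$ for some times $a<b$ in the interior of $\kappa$. Thus $\gamma|_{[a,b]}$ is a loop. If $\gamma$ is closed, this loop is a proper part of it, because a kink fits in one rotation.

Let $\gamma'$ be $\gamma$ with this loop traversed backwards. Its lift follows $\tilde\gamma$, then $T^{-1}\tilde\gamma$ backwards, then $T^{-2}\tilde\gamma$. So the core $\eta^m$ has become $\eta^{m-2}$, and $\gamma'\in g'$. The curve $\gamma'$ has the same length as $\gamma$, but it has a corner, since $\tilde\gamma$ and $T^{-1}\tilde\gamma$ lie on different lines. Hence it can be shortened.
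\end{proof}

\begin{proposition}\label{prop:independent}
Let $\tau$ and $\sigma$ be triangulations of signature zero.
\begin{enumerate}
\item Every sequence of resolutions of kinks with respect to $\tau$ is finite.
\item A class is kink-free with respect to $\tau$ if and only if it is kink-free with respect to $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A resolution never lengthens the standard form, so only finitely many classes can be reached from a given one. None can recur, because each step lowers $\ell$ until the class is degenerate, and lowers the number of circuits from then on.

(2) For degenerate classes this is clear from Definition \ref{def:kink}. Suppose that a non-degenerate class $g$ is kink-free for $\tau$ but has a kink for $\sigma$. Resolve that kink, and then resolve kinks for $\tau$ until none is left. The resulting lift $g'$ of $\proj(g)$ has $\ell(g')<\ell(g)$ by Lemma \ref{lem:shorter}. But $g'=g^{\pm1}$ by Theorem \ref{thm:fixed}, a contradiction.
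\end{proof}

\section{Main result: the kink-free section}\label{sec:main}

By Proposition \ref{prop:independent}(2), we may speak of kink-free curves without naming a triangulation. We restate Theorem \ref{thm:intro} in terms of sections, as in \cite{GL}.

\begin{theorem}\label{thm:main}
Let $\surf$ be a surface with non-empty boundary.
\begin{enumerate}
\item For all $u_0,v_0\in E$ there is a unique map
$$\iota:\piorb(u_0,v_0)\setminus L(u_0)\longrightarrow\pitop(u_0,v_0)$$
such that $\proj\circ\iota=\operatorname{id}$ and each $\iota(f)$ is represented by a kink-free curve.
\item There is a unique map
$$\iota:\piorbfree/{\sim}\ \longrightarrow\ \pifree/{\sim}$$
with the same two properties.
\end{enumerate}
In both cases, resolving the kinks of any lift of $f$, in any order, leads to $\iota(f)$ after finitely many steps.
\end{theorem}

\begin{proof}
The two properties say that $\iota(f)$ is a kink-free lift of $f$, so (1) is contained in Theorem \ref{thm:fixed}. For (2), a lift of the unoriented class $\{f,f^{-1}\}$ can be oriented so that it lifts $f$. By Theorem \ref{thm:fixed}, a kink-free lift of $f$ exists and is unique up to orientation. Finally, resolutions preserve the orbifold class and, by Proposition \ref{prop:independent}(1), end in a kink-free lift. That lift is $\iota(f)$.
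\end{proof}

\begin{remark}
The set $L(u_0)$ has to be removed. An element $f\in L(u_0)$ is non-trivial and equals its inverse. So if $g$ is a kink-free lift of $f$, then so is $g^{-1}$, and $g^{-1}\neq g$ because free groups are torsion-free. By Theorem \ref{thm:fixed}, these are the only two.
\end{remark}

\end{document}
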